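\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\kzxz}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakb}{\mathfrak b}
\newcommand{\frake}{\mathfrak e}
\newcommand{\bs}{\backslash}
\newcommand{\Sl}{\operatorname{SL}}
\newcommand{\Gl}{\operatorname{GL}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\tG}{\tilde\Gamma}

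\begin{document}

\title[Theta functions and Hecke operators]{Theta functions and Hecke operators for vector valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the extension of the Weil representation to double cosets by scalar products of theta functions. This gives a short proof of the theorem of Bruinier and Stein on the existence and the properties of Hecke operators on vector valued modular forms.
\end{abstract}

\maketitle

\section{Introduction}

Modular forms for the Weil representation are the natural input for many theta liftings, see e.g.\ \cite{Bo1}. Their Hecke theory is due to Bruinier and Stein \cite{BS}. Its basic difficulty is that the representation is only given on the metaplectic modular group, whereas a Hecke operator is a sum over matrices of larger determinant. In this note we remove the difficulty by writing down the action of such matrices in a form that involves no choices.

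Let us state the result more precisely. Let $L$ be a non-degenerate even lattice of level $N$ and arbitrary signature, and let $A=L'/L$. The metaplectic cover $\tG$ of $\Gamma=\Sl_2(\Z)$ acts on $\C[A]$ by the Weil representation $\rho_A$. For a positive integer $m$, put $\alpha_m=\left(\kzxz{m^2}{0}{0}{1},1\right)$. The main theorem of \cite{BS} (Theorem~5.6, together with Proposition~5.1 and Theorem~4.12) says that the rule
\[
\frake_\lambda\mid\alpha_m=\frake_{m\lambda}
\]
extends to the double coset $\tG\alpha_m\tG$ compatibly with $\rho_A$, and that the resulting Hecke operators $T(m^2)^*$ have the following properties. They preserve modular forms and cusp forms, they are self-adjoint, and
\[
T(m^2)^*T(n^2)^*=T(m^2n^2)^*\qquad\text{if $(m,n)=1$}.
\]
Those with $(m,N)=1$ generate a commutative algebra, for which the $T(p^2)^*$ with $p\nmid N$ prime suffice as generators. We prove all of this in Theorems \ref{thm:ext} and \ref{thm:main}.

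In \cite{BS} the extension is shown to be well defined by a computation on generators of $\tG^0(m^2)$. It rests on Borcherds' explicit formula for $\rho_A$ on a congruence subgroup (\cite{Bo2}, Theorem 5.4). The results for $(m,N)=1$ use in addition an extension of $\rho_A$ to a larger group and, in odd signature, a comparison of two central extensions of that group.

Our proof starts from the observation that the theta functions of $L$ and their translates under $\alpha_m$ are all linear combinations of the theta functions of the sublattice $mL$. The latter form an orthonormal basis of a unitary representation of $\tG$. In this space we have
\[
\langle\theta_\lambda\|\alpha_m,\theta_\mu\rangle_{mL}=
\begin{cases}1,&\text{if $m\lambda=\mu$,}\\0,&\text{otherwise.}\end{cases}
\]
Replacing $\alpha_m$ on the left by any element of its double coset gives the required extension. The only input is Poisson summation. We need neither the congruence property of $\rho_A$ nor any of its values beyond the two defining ones, and the construction is the same for all $m$ and all signatures. It also gives the action of triangular matrices directly, see Proposition \ref{prop:tri}. In Section \ref{sect:fourier} we deduce the Fourier expansion of $f\mid T(p^2)^*$ (\cite{BS}, Proposition~4.3 and Theorem~4.10). The operators attached in \cite{BS} to matrices of non-square determinant are not considered here.

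The closest earlier work is that of Bouchard, Creutzig and Joshi \cite{BCJ}, which extends constructions of Eichler and Zagier \cite{EZ} and of Raum for Jacobi forms. They pair a modular form with a Siegel theta function, apply a scalar valued Hecke operator, and project from the rescaled lattice $L(m^2)\cong mL$ back to $L$. The comparison with \cite{BS} is then made by a separate explicit computation of the double coset action. The use of Siegel theta functions with additional variables, and of the rescaled lattice, is theirs. Our contribution is the scalar product formula \eqref{eq:def}, which yields both the existence of the double coset action and its values without such a computation. It is modelled on the matrix coefficients of Weil's representation on Schwartz functions \cite{We}, but we do not use that theory. The unfolding and convolution arguments in Section \ref{sect:hecke} follow the scalar valued case, cf.\ \cite{Sh}, Chapter~3.

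\section{Discriminant forms and theta functions}

We begin by fixing the notation, which mostly agrees with \cite{BS}. Let $L$ be a non-degenerate even lattice of type $(b^+,b^-)$ and rank $r=b^++b^-$, with bilinear form $(\cdot,\cdot)$ and quadratic form $Q(x)=\frac12(x,x)$. Let $L'$ be its dual, $A=L'/L$, and $\sig(A)=b^+-b^-$. The level $N$ is the least positive integer with $NQ(L')\subset\Z$. Since $NL'\subset L$, integers coprime to $N$ act invertibly on $A$. We put $e(z)=e^{2\pi iz}$.

Let $G$ be the group of pairs $(M,\phi)$, where $M=\kzxz abcd\in\Gl_2^+(\R)$ and $\phi$ is a holomorphic square root of $c\tau+d$ on the upper half plane $\H$. The product is
\[
(M,\phi)(M',\phi')=(MM',\phi(M'\tau)\phi'(\tau)).
\]
The inverse image $\tG$ of $\Gamma$ is generated by $T=\left(\kzxz1101,1\right)$ and $S=\left(\kzxz{0}{-1}{1}{0},\sqrt\tau\right)$. We give $\C[A]$ the scalar product $\langle\cdot,\cdot\rangle$, antilinear in the second variable, for which the standard basis $(\frake_\lambda)_{\lambda\in A}$ is orthonormal. The Weil representation is the unitary representation of $\tG$ with
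\begin{equation}\label{eq:weil}
\rho_A(T)\frake_\lambda=e(Q(\lambda))\frake_\lambda,\qquad
\rho_A(S)\frake_\lambda=\frac{e(-\sig(A)/8)}{\sqrt{|A|}}\sum_{\mu\in A}e(-(\lambda,\mu))\frake_\mu.
\end{equation}
For $\fraka\in\C[A]$ and $\gamma\in\tG$ we write $\fraka\mid\gamma=\rho_A(\gamma)^{-1}\fraka$.

For $a,d>0$ we abbreviate
\[
[a,b,d]=\left(\kzxz ab0d,\sqrt d\right)\in G,\qquad \alpha_m=[m^2,0,1].
\]
Let $D_m$ be the set of $(M,\phi)\in G$ such that $M$ has determinant $m^2$ and is primitive, that is, integral with coprime entries. By the elementary divisor theorem, $D_m=\tG\alpha_m\tG$. The cosets $\tG\bs D_m$ are represented by the integral elements
\begin{equation}\label{eq:reps}
[a,b,d],\qquad ad=m^2,\quad b\bmod d,\quad \gcd(a,b,d)=1.
\end{equation}
If $(m,N)=1$, we may choose all $b$ divisible by $N$.

We now recall Siegel theta functions. Fix an orthogonal decomposition of $V=L\otimes\R$ into a positive and a negative definite subspace, and write $x=x_++x_-$ accordingly. For $x\in V$ we define a function on $\H\times V\times V$ by
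\[
E_x(\tau,u,v)=e\big(\tau Q((x+v)_+)+\bar\tau Q((x+v)_-)-(x+v/2,u)\big).
\]
If $X$ is a coset of a lattice in $V$, we put $\theta_X=\sum_{x\in X}E_x$. The series converges absolutely. The group $G$ acts on functions on $\H\times V\times V$ from the right by
\[
(F\|(M,\phi))(\tau,u,v)=\phi(\tau)^{-b^+}\overline{\phi(\tau)}^{\,-b^-}
F\left(M\tau,\frac{au+bv}{\sqrt{\det M}},\frac{cu+dv}{\sqrt{\det M}}\right).
\]
For $s\in\R$ and $t>0$ the definition of $E_x$ gives
\[
E_x(\tau+s,u+sv,v)=e(sQ(x))E_x(\tau,u,v),\qquad E_x(t^2\tau,tu,v/t)=E_{tx}(\tau,u,v).
\]
Taking $s=b/d$ and $t=m/d$, we find for $ad=m^2$ that
\begin{equation}\label{eq:E}
E_x\|[a,b,d]=d^{-r/2}e(bQ(x)/d)\,E_{mx/d}.
\end{equation}

The next lemma is the classical theta transformation formula. We include its proof for completeness.

\begin{lemma}\label{lem:theta}
(See \cite{Bo1}, Theorem 4.1.) Let $K\subset V$ be an even lattice of rank $r$, and put $\Theta_K=\sum_{\lambda\in K'/K}\theta_\lambda\frake_\lambda$. Then $\Theta_K\|\gamma=\rho_{K'/K}(\gamma)\Theta_K$ for all $\gamma\in\tG$.
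\end{lemma}

\begin{proof}
It suffices to consider $T$ and $S$. For $T$ we use \eqref{eq:E}. For $S$, the Fourier transform of a Gaussian gives
\[
\int_V(E_x\|S)\,e((x,z))\,dx=e(-(b^+-b^-)/8)\,E_z\qquad(z\in V),
\]
where $dx$ is the self-dual measure. Since $K$ has covolume $\sqrt{|K'/K|}$, Poisson summation yields
\[
\theta_\lambda\|S=\frac{e(-(b^+-b^-)/8)}{\sqrt{|K'/K|}}\sum_{z\in K'}e(-(\lambda,z))E_z .
\]
By \eqref{eq:weil} this is the assertion.
\end{proof}

The functions $\theta_\lambda$ for $\lambda\in K'/K$ are linearly independent, because the $\theta_\lambda(\tau,u,0)$ are non-zero Fourier series in $u$ with disjoint sets of frequencies. Let $\Th(K)$ be their span, and let $\langle\cdot,\cdot\rangle_K$ be the scalar product for which they are orthonormal. Since $\rho_{K'/K}$ is unitary, Lemma \ref{lem:theta} shows that $\tG$ preserves $\Th(K)$ and acts on it unitarily.

For $\fraka\in\C[A]$ we put $\theta(\fraka)=\langle\Theta_L,\fraka\rangle\in\Th(L)$. This is antilinear in $\fraka$, and $\theta(\frake_\lambda)=\theta_\lambda$. For $K=L$ the lemma says that
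\begin{equation}\label{eq:inter}
\theta(\fraka)\|\gamma=\theta(\fraka\mid\gamma),\qquad\gamma\in\tG.
\end{equation}

\section{Extending the Weil representation to double cosets}

Let $m$ be any positive integer. We consider the even lattice $mL$, whose dual is $\frac1mL'$. For $\lambda=x+L$ and $\mu$ in $A$ we have
\begin{equation}\label{eq:two}
\theta_\lambda\|\alpha_m=\theta_{mx+mL},\qquad \theta_\mu=\sum_{z\in\mu/mL}\theta_{z+mL}.
\end{equation}
The first identity follows from \eqref{eq:E}, and the second by splitting the set $\mu$ into cosets of $mL$. So both functions belong to $\Th(mL)$. If $\delta=\gamma\alpha_m\gamma'\in D_m$, then $\theta(\fraka)\|\delta=\theta(\fraka\mid\gamma)\|\alpha_m\|\gamma'$ belongs to $\Th(mL)$ as well.

\begin{definition}
For $\delta\in D_m$ we define the linear map $\fraka\mapsto\fraka\mid\delta$ on $\C[A]$ by
\begin{equation}\label{eq:def}
\langle\frakb,\,\fraka\mid\delta\rangle=\langle\theta(\fraka)\|\delta,\,\theta(\frakb)\rangle_{mL}
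\qquad\text{for all $\frakb\in\C[A]$}.
\end{equation}
\end{definition}

By \eqref{eq:inter}, this agrees with the previous notation on $D_1=\tG$.

\begin{theorem}\label{thm:ext}
We have $\frake_\lambda\mid\alpha_m=\frake_{m\lambda}$, and
\begin{equation}\label{eq:equi}
\fraka\mid(\gamma\delta\gamma')=\fraka\mid\gamma\mid\delta\mid\gamma'
\end{equation}
for all $\delta\in D_m$ and $\gamma,\gamma'\in\tG$.
\end{theorem}

\begin{proof}
The coset $mx+mL$ is contained in $\mu$ exactly when $m\lambda=\mu$ in $A$. Hence the scalar product of the two functions in \eqref{eq:two} is $1$ in this case and $0$ otherwise. This is the first assertion. By \eqref{eq:inter} and the unitarity of $\gamma'$ on $\Th(mL)$ and on $\C[A]$, we have
\begin{align*}
\langle\frakb,\,\fraka\mid(\gamma\delta\gamma')\rangle
&=\langle\theta(\fraka\mid\gamma)\|\delta,\,\theta(\frakb\mid\gamma'^{-1})\rangle_{mL}\\
&=\langle\frakb\mid\gamma'^{-1},\,\fraka\mid\gamma\mid\delta\rangle
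=\langle\frakb,\,\fraka\mid\gamma\mid\delta\mid\gamma'\rangle.\qedhere
\end{align*}
\end{proof}

In particular, $\fraka\mid\gamma\mid\alpha_m\mid\gamma'$ depends only on the product $\gamma\alpha_m\gamma'$. So the double coset action of \cite{BS}, Section 5, is well defined and is given by \eqref{eq:def}.

\begin{proposition}\label{prop:tri}
For $[a,b,d]\in D_m$ we have
\begin{equation}\label{eq:tri}
\frake_\lambda\mid[a,b,d]=d^{-r/2}\sum_{\substack{x\in\lambda/dL\\ mx/d\in L'}}e(-bQ(x)/d)\,\frake_{mx/d}.
\end{equation}
In particular,
\begin{equation}\label{eq:beta}
\frake_\lambda\mid[1,b,m^2]=\sum_{\substack{\mu\in A\\ m\mu=\lambda}}e(-bQ(\mu))\,\frake_\mu.
\end{equation}
If $(m,N)=1$ and $N\mid b$, then
\begin{equation}\label{eq:good}
\frake_\lambda\mid[a,b,d]=C\,\frake_{md^{-1}\lambda},\qquad
C=d^{-r/2}\sum_{\substack{w\in L/dL\\ mw\in dL}}e(-bQ(w)/d).
\end{equation}
\end{proposition}

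\begin{proof}
For $x\in L'$ the value $e(bQ(x)/d)$ depends only on $x$ modulo $dL$. So \eqref{eq:E} gives
\[
\theta_\lambda\|[a,b,d]=d^{-r/2}\sum_{x\in\lambda/dL}e(bQ(x)/d)\,\theta_{mx/d+mL},
\]
where $mx/d=ax/m\in\frac1mL'$. Inserting this into \eqref{eq:def}, we obtain \eqref{eq:tri}.

For \eqref{eq:beta} we write $x=mz$ with $z\in L'/mL$ and note that every $\mu\in A$ has $m^r$ preimages $z$.

For \eqref{eq:good} we fix $z\in L'$ with $dz\in\lambda$ and write $x=dz+w$ with $w\in L/dL$. Then $bQ(x)/d\equiv bQ(w)/d\pmod 1$. Moreover, $mx/d=mz+mw/d$ lies in $L'$ if and only if $mw/d\in L$, because $A$ has no $d$-torsion. In that case its class is $md^{-1}\lambda$.
\end{proof}

\begin{remark}
For prime powers $m$, formulas of the type \eqref{eq:tri} were obtained by Gauss sum computations in \cite{BCJ}, Appendix A, and in \cite{St1}, \cite{St2}.
\end{remark}

\section{Hecke operators and their algebra}\label{sect:hecke}

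Let $k\in\frac12\Z$. For a function $f=\sum_\lambda f_\lambda\otimes\frake_\lambda$ from $\H$ to $\C[A]$ and $\delta=(M,\phi)\in D_m$ we put
\[
f\mid\delta=\sum_{\lambda\in A}(f_\lambda\mid_k\delta)\otimes(\frake_\lambda\mid\delta),\qquad
(f_\lambda\mid_k\delta)(\tau)=\det(M)^{k/2}\phi(\tau)^{-2k}f_\lambda(M\tau).
\]
Since $\mid_k$ is an action of the whole group $G$, the rule \eqref{eq:equi} holds for functions too. The space $M_{k,A}$ of modular forms consists of the holomorphic $\tG$-invariant functions that are bounded as $\Im(\tau)\to\infty$. Those that tend to $0$ form the space $S_{k,A}$ of cusp forms. If $f,g\in M_{k,A}$ and one of them is a cusp form, their Petersson scalar product is
\[
(f,g)=\int_{\Gamma\bs\H}\langle f(\tau),g(\tau)\rangle\,y^{k-2}\,dx\,dy,\qquad\tau=x+iy.
\]

\begin{definition}\label{def:hecke}
For a positive integer $m$ and $f\in M_{k,A}$ we put
\[
f\mid T(m^2)^*=m^{k-2}\sum_{\delta\in\tG\bs D_m}f\mid\delta.
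\]
\end{definition}

By \eqref{eq:equi}, each term depends only on the coset of $\delta$.

\begin{theorem}\label{thm:main}
Let $m$ and $n$ be positive integers.
\begin{enumerate}
\item[(i)] The operator $T(m^2)^*$ preserves $M_{k,A}$ and $S_{k,A}$, and it is self-adjoint for the Petersson scalar product.
\item[(ii)] If $(m,n)=1$, then $T(m^2)^*T(n^2)^*=T(m^2n^2)^*$.
\item[(iii)] The algebra generated by the $T(m^2)^*$ with $(m,N)=1$ is commutative. It is generated by the $T(p^2)^*$ for the primes $p\nmid N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Right multiplication by $\tG$ permutes $\tG\bs D_m$, so $f\mid T(m^2)^*$ is invariant by \eqref{eq:equi}. The representatives \eqref{eq:reps} show that it is holomorphic, and that it is bounded or tends to $0$ at $\infty$ when $f$ does.

Put $\beta=[1,0,m^2]$. The cosets $\tG\bs D_m$ are represented by the $\alpha_m\gamma$ with $\gamma\in\tG_0(m^2)\bs\tG$, and also by the $\beta\gamma$ with $\gamma\in\tG^0(m^2)\bs\tG$. Unfolding with these two systems gives
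\begin{align*}
(f\mid T(m^2)^*,g)&=m^{2k-2}\int_{\Gamma_0(m^2)\bs\H}\langle f(m^2\tau)\mid\alpha_m,\,g(\tau)\rangle\,y^{k-2}\,dx\,dy,\\
(f,g\mid T(m^2)^*)&=m^{-2}\int_{\Gamma^0(m^2)\bs\H}\langle f(\tau),\,g(\tau/m^2)\mid\beta\rangle\,y^{k-2}\,dx\,dy.
\end{align*}
In the integrands, $\alpha_m$ and $\beta$ act on the values in $\C[A]$. By \eqref{eq:beta} these two maps are adjoint to each other. Hence the substitution $\tau\mapsto m^2\tau$ turns the second expression into the first.

For (ii) and (iii) we first let $m$ and $n$ be arbitrary. For integral $\delta\in G$ of determinant $m^2n^2$ we put
\[
\Phi_\delta(\fraka)=\sum_{\substack{\eta\in\tG\bs D_n\\ \delta\eta^{-1}\in D_m}}\fraka\mid(\delta\eta^{-1})\mid\eta.
\]
By \eqref{eq:equi}, the sum is independent of the representatives $\eta$, and $\Phi_{\gamma\delta\gamma'}(\fraka)=\Phi_\delta(\fraka\mid\gamma)\mid\gamma'$ for $\gamma,\gamma'\in\tG$. Collecting the terms of the double sum according to the product of the two matrices, we get
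\[
f\mid T(m^2)^*\mid T(n^2)^*=(mn)^{k-2}\sum_\delta\sum_{\lambda\in A}(f_\lambda\mid_k\delta)\otimes\Phi_\delta(\frake_\lambda).
\]
Here $\delta$ runs modulo $\tG$ through the disjoint union of the double cosets $[t,0,t]D_l$ with $tl=mn$. The element $[t,0,t]$ is central and acts trivially under $\mid_k$. Put $\delta_t=[t,0,t]\alpha_l$. If there are constants $c_t$ with
\begin{equation}\label{eq:claim}
\Phi_{\delta_t}(\frake_\lambda)=c_t\,\frake_{l\lambda}\qquad\text{for all $\lambda\in A$},
\end{equation}
then $\Phi_{[t,0,t]\delta}(\fraka)=c_t\,\fraka\mid\delta$ for all $\delta\in D_l$, and therefore
\begin{equation}\label{eq:prod}
T(m^2)^*T(n^2)^*=\sum_{tl=mn}c_t\,t^{k-2}\,T(l^2)^*.
\end{equation}
To verify \eqref{eq:claim} we take $\eta=[a,b,d]$ with $ad=n^2$, so that
\begin{equation}\label{eq:quot}
\delta_t\eta^{-1}=[m^2d/t,\,-bm^2/t,\,t/d].
\end{equation}
For $t=1$ this is integral only if $d=1$. So the only term is $\frake_\lambda\mid\alpha_m\mid\alpha_n=\frake_{mn\lambda}$, and \eqref{eq:claim} holds with $c_1=1$.

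(ii) A product of two primitive matrices with coprime determinants is primitive, since modulo any prime one factor is invertible and the other is non-zero. Hence $\Phi_{\delta_t}=0$ for $t>1$, and \eqref{eq:prod} is the assertion.

(iii) Let $(mn,N)=1$, and choose all $b$ divisible by $N$. If \eqref{eq:quot} lies in $D_m$, its upper right entry is divisible by $N$ too. By \eqref{eq:good}, up to constants independent of $\lambda$, the elements $\delta_t\eta^{-1}$ and $\eta$ multiply the index $\lambda$ by $mdt^{-1}$ and by $nd^{-1}$, respectively. The product of these factors is $l$, which proves \eqref{eq:claim}.

For a prime $p\nmid N$ we now apply \eqref{eq:prod} with $m=p^\nu$ and $n=p$. Since $c_1=1$, induction shows that every $T(p^{2\nu})^*$ is a polynomial in $T(p^2)^*$. By (ii), the operators for different primes commute, and $T(m^2)^*$ is the product of the operators for the prime power factors of $m$.
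\end{proof}

\begin{remark}
For $(m,N)=1$ there is a second definition of $T(m^2)^*$ in \cite{BS}, Section 4.3, by a double coset in a group on which $\rho_A$ has been extended. In odd signature its elements are triples $(\gamma\alpha_m\gamma',m,\pm1)$ acting by $\fraka\mapsto\fraka\mid\gamma\mid\alpha_m\mid\gamma'$, and the sign is determined by this map. By Theorem \ref{thm:ext}, the projection to $D_m$ is therefore a bijection respecting the actions. So we recover Definition \ref{def:hecke}. In even signature there is no sign, and the agreement is immediate.
\end{remark}

\section{The action on Fourier expansions}\label{sect:fourier}

Let $p\nmid N$ be a prime, and let
\[
f(\tau)=\sum_{\lambda\in A}\sum_{n\in\Z+Q(\lambda)}c(\lambda,n)e(n\tau)\otimes\frake_\lambda\in M_{k,A}.
\]
We put $c(\lambda,n)=0$ for $n\notin\Z+Q(\lambda)$. The exponents satisfy $Nn\in\Z$, so they can be reduced modulo $p$. Let $g_d(A)=\sum_{\lambda\in A}e(dQ(\lambda))$. For odd $p$, let $\epsilon_p$ be $1$ or $i$ according as $p\equiv1$ or $3\pmod4$. Notice that an even lattice of odd rank has even determinant, so $p$ is odd if $\sig(A)$ is odd.

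\begin{theorem}
The Fourier coefficients of $f\mid T(p^2)^*$ are
\[
b(\lambda,n)=c(p\lambda,p^2n)+p^{k-2}\kappa(n)\,c(\lambda,n)+p^{2k-2}c(\lambda/p,n/p^2),\qquad n\in\Z+Q(\lambda).
\]
If $\sig(A)$ is even, then
\[
\kappa(n)=\frac{g_1(A)}{g_p(A)}\cdot\begin{cases}p-1,&\text{if $p\mid n$,}\\-1,&\text{if $p\nmid n$.}\end{cases}
\]
If $\sig(A)$ is odd, then, in terms of Kronecker symbols,
\[
\kappa(n)=\epsilon_p^{\sig(A)+1}\leg{2|A|}{p}\leg{-n}{p}\sqrt p
=\epsilon_p^{\sig(A)+\leg{-1}{|A|}}\leg{p}{2|A|}\leg{-n}{p}\sqrt p .
\]
\end{theorem}

\begin{proof}
We use the representatives $\alpha_p$, the $[1,Nh,p^2]$ with $h$ modulo $p^2$, and the $[p,Nh,p]$ with $0<h<p$. The first gives the last term of $b(\lambda,n)$. By \eqref{eq:beta}, those of the second kind contribute
\[
p^{-2}\sum_{\lambda\in A}\sum_{h\,(p^2)}f_{p\lambda}\left(\frac{\tau+Nh}{p^2}\right)\otimes\frake_\lambda .
\]
The sum over $h$ selects the exponents $n'\in\Z+Q(p\lambda)$ of $f_{p\lambda}$ with $p^2\mid Nn'$. These are the $p^2n$ with $n\in\Z+Q(\lambda)$, so we get the first term. By \eqref{eq:good}, the remaining representatives give the middle term with
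\[
\kappa(n)=\sum_{h=1}^{p-1}W(-Nh)\,e(Nnh/p),\qquad W(h)=p^{-r/2}\sum_{w\in L/pL}e(hQ(w)/p).
\]

It remains to evaluate these Gauss sums. The Gram determinant of $L$ is $(-1)^{b^-}|A|$, which is prime to $p$. For odd $p$ and $p\nmid h$, diagonalizing $Q$ modulo $p$ gives
\[
W(h)=\epsilon_p^{\,r}\leg{(-1)^{b^-}(2h)^r|A|}{p}=\epsilon_p^{\sig(A)}\leg{(2h)^r|A|}{p}.
\]
If $r$ is odd, the first expression for $\kappa(n)$ now follows from $\sum_{h}\leg hp e(jh/p)=\leg jp\epsilon_p\sqrt p$, and the second from quadratic reciprocity.

If $r$ is even, then $W(h)=W(1)$ for $p\nmid h$, which also holds trivially for $p=2$. So we only have to show that $W(1)=g_1(A)/g_p(A)$. Milgram's formula (\cite{MH}, Appendix~4) states that $g_1(A)=\sqrt{|A|}\,e(\sig(A)/8)$. Applying it also to $L$ with the form $pQ$, we obtain
\[
\sum_{x\in L'/pL}e(Q(x)/p)=p^{r/2}g_1(A).
\]
Every $x$ is uniquely of the form $pz+w$ with $z\in L'/L$ and $w\in L/pL$. Hence the left hand side equals $p^{r/2}g_p(A)W(1)$, and the claim follows.
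\end{proof}

\begin{thebibliography}{BCJ}

\bibitem[Bo1]{Bo1} R. E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem[Bo2]{Bo2} R. E. Borcherds, \emph{Reflection groups of Lorentzian lattices}, Duke Math. J. \textbf{104} (2000), 319--366.

\bibitem[BCJ]{BCJ} V. Bouchard, T. Creutzig and A. Joshi, \emph{Hecke operators on vector-valued modular forms}, SIGMA \textbf{15} (2019), 041; arXiv:1807.07703.

\bibitem[BS]{BS} J. H. Bruinier and O. Stein, \emph{The Weil representation and Hecke operators for vector valued modular forms}, Math. Z. \textbf{264} (2010), 249--270; arXiv:0704.1868.

\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The Theory of Jacobi Forms}, Progress in Math. \textbf{55}, Birkh\"auser (1985).

\bibitem[MH]{MH} J. Milnor and D. Husemoller, \emph{Symmetric Bilinear Forms}, Springer (1973).

\bibitem[Sh]{Sh} G. Shimura, \emph{Introduction to the Arithmetic Theory of Automorphic Functions}, Princeton University Press (1971).

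\bibitem[St1]{St1} O. Stein, \emph{The Fourier expansion of Hecke operators for vector-valued modular forms}, Funct. Approx. Comment. Math. \textbf{52} (2015), 229--252.

\bibitem[St2]{St2} O. Stein, \emph{Correction and addendum to: The Fourier expansion of Hecke operators for vector-valued modular forms}, arXiv:2108.06549.

\bibitem[We]{We} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\end{thebibliography}

\end{document}
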